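# Lattices for Distributed Source Coding: Exact Optimality for the Reconstruction of a Linear Function of Two Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately compress correlated Gaussian sources $X_1$ and $X_2$ for a decoder that wants $Z=X_1-cX_2$ with mean-square error $D$. Krithivasan and Pradhan showed that nested lattices achieve the sum rate $\log(2\sigma_Z^2/D)$. We prove a matching converse. For every $d_0<d^*=0.373\ldots$, this sum rate is exactly optimal for all $D\le d_0\sigma_Z^2$, provided that $Z$ is weakly enough correlated with each source. This covers the difference of two strongly correlated sources, and the constant $d^*$ is the best possible. We also show that Berger–Tung coding is sum-rate optimal at all small distortions if and only if $\operatorname{Var}Z\ge\min\{\operatorname{Var}X_1,\operatorname{Var}cX_2\}$. The "only if" part uses a coding scheme that, for some sources, beats every layered combination of the lattice scheme with Gaussian Berger–Tung coding.

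## 1 Introduction

Körner and Marton [2] found that linear codes can beat independent random binning when a decoder needs only a function of two sources. Ahlswede and Han [3] combined the two kinds of code. Krithivasan and Pradhan [1] carried the phenomenon over to the lossy reconstruction of $Z=X_1-cX_2$ from unit-variance Gaussian sources with correlation $\rho>0$. For $c<0$ the Berger–Tung scheme is optimal [4], but for $c>0$ the lattice scheme of [1] can do better.

Later work on $c>0$ has mostly given approximations. Wagner [5] added a linear binning stage, and proved that for $c=1$ the scheme of [1] is within one bit of optimal. Maddah-Ali and Tse [6] determined the region within a bounded gap. Yang and Xiong [7] put a Berger–Tung layer before the lattice layer and bounded the gap of this hybrid. They also proved that Berger–Tung coding is sum-rate optimal when $c$ is small or large and $D$ exceeds a threshold. Shirani and Pradhan [8] gave inner bounds for general continuous sources. For the lossless modulo-sum problem, Nair and Wang [9] gave optimality conditions, and Tsujino and Watanabe [10] recently determined the binary sources for which Slepian–Wolf coding is optimal.

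To our knowledge, the lattice bound of [1] has not been shown to be exactly tight for any source. We prove that it is tight on an open set of parameters, and we find the sharp range of distortions. We also prove a Gaussian counterpart, at small distortion, of the dichotomy in [10]. We do not determine the whole region for all parameters.

Several of our tools are known. Splitting off independent noises to make the encoders conditionally independent is the device of [4]. The heat-flow identities are those behind the entropy power inequalities of Stam and Costa [11], [12]. Lemma A.1 is related to two known facts: the Hessian of a potential gives a Stein kernel for its gradient [13], and Stein kernels control transport distance [14].

Section 2 attaches a test channel to an arbitrary encoder. Section 3 states the results and proves the lattice converse from two lemmas, which are established in the appendices. Section 4 treats Berger–Tung coding, Section 5 compares the bounds, and Section 6 concludes.

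We use the following notation. Random variables are blocks of length $n$. We put $\langle A,B\rangle=\frac1n\mathbb E[A\cdot B]$ and $\|A\|^2=\langle A,A\rangle$, with the entrywise product for matrices. Information is measured in nats and divided by $n$. A *Gaussian variable* is a member of a centered jointly Gaussian family that contains the sources and is i.i.d. over the $n$ coordinates. The finite-valued messages are $M_i=f_i(X_i)$, and $M=(M_1,M_2)$. Always $\{i,j\}=\{1,2\}$. Constants $C$ may change from line to line, but never depend on $n$ or on the code.

## 2 Preliminaries on smoothed encoders

### 2.1 The test channel of an encoder

Let $Y_i$ be a nonzero multiple of $X_i$, and suppose that $M_i$ is not constant. For $0<r<\|Y_i\|^2$, write $Y_i=Y_i^r+\xi_i$ with independent Gaussian terms and $\|\xi_i\|^2=r$. Define

$$a_{i,r}(m|y)=\Pr(M_i=m\mid Y_i^r=y),\qquad u_i=\nabla\log a_{i,r}(M_i|Y_i^r),\qquad J_i(r)=\|u_i\|^2,$$

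$$w_i=1/J_i(r),\qquad q_i(r)=w_i-r,\qquad U_i=Y_i^r+w_iu_i .$$

Put $\phi_i(\|Y_i\|^2-r)=I(M_i;Y_i^r)$. Then $I(M_i;O)=\phi_i(\|\mathbb E[Y_i|O]\|^2)$ for any Gaussian observation $O$.

**Lemma 2.1.**

(a) $\frac{d}{dr}H(M_i|Y_i^r)=\frac12J_i(r)$ and $q_i'(r)=\|I+w_i\nabla u_i\|^2$. Moreover, $\phi_i(x)/x$ is nondecreasing.

(b) $U_i-Y_i$ is orthogonal to all Gaussian variables, and $\|U_i-Y_i\|^2=q_i(r)>0$.

(c) If $\bar q$ is the mean of $q_i$ over $(0,s)$, then $2H(M_i|Y_i^s)\ge\log(1+s/\bar q)$.

**Proof:** Drop the index $i$.

(a) We have $\frac d{dr}\mathbb E\,g_r(Y^r)=\mathbb E\,(\partial_r-\frac12\nabla^2)g_r(Y^r)$, and $a$ solves the heat equation. The operator $\partial_r-\frac12\nabla^2$ sends $a\log a$ to $-|\nabla a|^2/2a$, and $|\nabla a|^2/a$ to $-a|\nabla\nabla\log a|^2$. These functions are bounded when $r$ stays away from $0$. Summing over $m$ gives the first formula and $J'=-\|\nabla u\|^2$. Hence $\phi$ is convex, and $\phi(0)=0$. Differentiating $\sum_m a=1$ gives $\mathbb E[u|Y^r]=0$ and $\langle I,\nabla u\rangle=-J$, which yields the formula for $q'$.

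(b) Differentiating the Gaussian kernel gives $\mathbb E[\xi|M_i,Y^r]=ru$. Thus $U-Y=wu-\xi$ is orthogonal to $Y^r$ and $\xi$, hence to all Gaussian variables, and its squared norm is $w-r$. This is positive because $\xi$ is not a function of $(M_i,Y^r)$.

(c) Since $q$ is nondecreasing, $\{r<s:q(r)<y\}$ is an initial interval, of length $l(y)$ say. By Fubini's theorem and Jensen's inequality,

$$\int_0^s\frac{dr}{r+q(r)}=\int_0^\infty\frac{l(y)\,dy}{y(l(y)+y)}\ge\int_0^\infty\frac{l(y)\,dy}{y(s+y)}=\frac1s\int_0^s\log\Big(1+\frac s{q(r)}\Big)dr\ge\log\Big(1+\frac s{\bar q}\Big).\qquad\blacksquare$$

### 2.2 Pairs of encoders

Call $(r_1,r_2)$ *admissible* if $\operatorname{Cov}(Y_1,Y_2)\succeq\operatorname{diag}(r_1,r_2)$. The admissible set is convex, and contains $(\operatorname{Var}(Y_1|Y_2),0)$ and $(0,\operatorname{Var}(Y_2|Y_1))$. For an admissible pair, we take $\xi_1$, $\xi_2$ and $(Y_1^{r_1},Y_2^{r_2})$ independent.

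**Lemma 2.2.** Let $F=k_1Y_1+k_2Y_2+F^\perp$ be a function of $M$, with $F^\perp$ orthogonal to $Y_1,Y_2$, and put $Q=\|F^\perp\|^2$. For an admissible pair, $E=F-k_1U_1-k_2U_2$ is orthogonal to $u_1$, $u_2$ and all Gaussian variables. Also $\langle U_1-Y_1,U_2-Y_2\rangle=0$, and

$$Q=k_1^2q_1(r_1)+k_2^2q_2(r_2)+\|E\|^2. \tag{1}$$

**Proof:** Let $g$ be a function of $M$, $Y_1^{r_1}$, $Y_2^{r_2}$ and of Gaussian variables independent of $(\xi_1,\xi_2)$. The conditional mean of $\xi_i$ given all of these is $r_iu_i$, so

$$\langle g,\xi_i\rangle=r_i\langle g,u_i\rangle. \tag{2}$$

By Lemma 2.1(b), $E$ is orthogonal to all Gaussian variables. By (2), it is then orthogonal to $u_i$. Given $(Y_1^{r_1},Y_2^{r_2})$, the two variables $U_i-Y_i$ are independent and centered. Pythagoras' theorem now gives (1). ∎

If $M_i$ is constant, then $k_ir_i=\langle F,\xi_i\rangle=0$. In that case we set $q_i=\infty$ and omit the $i$th term of (1).

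## 3 Optimality of lattice coding

### 3.1 Problem Statement and Main Results

Let $0<\rho<1$, $c>0$, $\alpha=1-\rho^2$ and $\sigma_Z^2=1+c^2-2c\rho$. A triple $(R_1,R_2,D)$ is achievable if, for every $\epsilon>0$ and all large $n$, there are encoders of rates at most $R_i+\epsilon$ with $\|Z-\mathbb E[Z|M]\|^2\le D+\epsilon$. The least achievable sum rate $R_{\rm sum}(D)$ is convex in $D$.

The main theorem of [1] says that, for $D<\sigma_Z^2$, all triples with

$$e^{-2R_1}+e^{-2R_2}\le D/\sigma_Z^2 \tag{3}$$

are achievable. The Berger–Tung scheme is also evaluated there. Gaussian test channels with noise variances $q_i=\alpha/(g_i-1)$ give the distortion

$$D_G(g_1,g_2)=\alpha\,\frac{c^2g_1+g_2-2c\rho}{g_1g_2-\rho^2}.$$

For small $D$, and for all $D\le\sigma_Z^2$ if $c=1$, the least sum rate of such test channels is

$$R_{\rm BT}(D)=\frac12\log\frac{4c(\alpha c-\rho D)}{D^2}.$$

Let

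$$\delta=\max\{(1-c\rho)^2,(c-\rho)^2\}/\sigma_Z^2$$

be the larger squared correlation coefficient of $Z$ with a source. For $c=1$, $\delta=(1-\rho)/2$. Let $d^*\in(0.372,0.374)$ solve $\log(2/d^*)=1/d^*-1$.

**Theorem 3.1.**

(a) For every $d_0<d^*$ there is $\delta_0>0$ such that, if $\delta\le\delta_0$, then

$$R_{\rm sum}(D)=\log\frac{2\sigma_Z^2}{D}\qquad\text{for all }0<D\le d_0\sigma_Z^2 .$$

This equality fails for every source when $d^*<D/\sigma_Z^2<1$.

(b) There is an absolute constant $\varepsilon_0>0$ with the following property. If $\lambda_1+\lambda_2=1$ and $\delta+D/\sigma_Z^2\le\varepsilon_0\min_i\lambda_i$, then the point $R_i=\frac12\log\frac{\sigma_Z^2}{\lambda_iD}$ of (3) minimizes $\lambda_1R_1+\lambda_2R_2$ over all achievable rates.

**Proof:** See Section 3.2.

The tangent to $\log(2/d)$ at $d^*$ passes through $(1,0)$. Time sharing with the zero-rate code achieves this tangent, which proves the last sentence of (a). Convexity then gives the whole limiting curve.

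**Corollary 3.1.** As $\delta\to0$, $R_{\rm sum}(d\sigma_Z^2)$ tends to $\log(2/d)$ for $0<d\le d^*$, and to $(1-d)/d^*$ for $d^*\le d\le1$.

**Theorem 3.2.**

(a) If $\sigma_Z^2\ge\min\{1,c^2\}$, then $R_{\rm sum}(D)=R_{\rm BT}(D)$ for all sufficiently small $D$.

(b) Otherwise there is $\gamma>0$ such that $R_{\rm sum}(D)\le R_{\rm BT}(D)-\gamma$ for all sufficiently small $D$.

**Proof:** See Section 4.

We have not optimized the thresholds in these theorems. The next bound is explicit and holds for all parameters.

**Theorem 3.3.** Every achievable triple satisfies $D\ge D_G(e^{2R_1},e^{2R_2})$. In particular, $e^{R_1+R_2}\ge 2c\alpha/D-\rho$.

**Proof:** Take $Y_i=X_i$ and $F=\mathbb E[Z|M]$. Let $\bar q_i$ be the mean of $q_i$ over $(0,\alpha)$. Averaging (1) over the admissible pairs $(r,\alpha-r)$ gives

$$\|Z-F\|^2\ge\|Z-k_1X_1-k_2X_2\|^2+k_1^2\bar q_1+k_2^2\bar q_2 .$$

The right side is the error of a linear estimate of $Z$ from Gaussian test channels with noises $\bar q_i$. By Lemma 2.1(c), $1+\alpha/\bar q_i\le e^{2H(M_i)}$, which proves the first claim. The second follows from $c^2g_1+g_2\ge2c\sqrt{g_1g_2}$. ∎

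### 3.2 The Converse

It suffices to bound the entropies $H(M_i)$ of a single code with $\|Z-\mathbb E[Z|M]\|^2=d\sigma_Z^2$, where $d<d^*$. The passage to achievable triples only changes the thresholds slightly.

Let $F$ be $\mathbb E[Z|M]$ scaled so that $\|F\|=1$. Choose the multiples $Y_i$ of $X_i$ so that $F=Y_1-Y_2+F^\perp$. Then

$$Y_1-Y_2=\sqrt{1-d}\,Z/\sigma_Z+W,\qquad W\perp Z,\qquad x:=\|W\|^2,\qquad Q=d-x .$$

Since $\|Y_1-Y_2\|\le1$, taking the inner product with $Z$ gives $\sqrt{1-d}\le\sqrt\delta\,(2\|Y_i\|+1)$. So $\|Y_i\|\ge1/(3\sqrt\delta)$ for small $\delta$, and neither message is constant. With $\theta=4\sqrt\delta+\sqrt x$, we obtain

$$b_i:=1+|\langle Y_1-Y_2,Y_i\rangle|\le\theta\|Y_i\|,\qquad \operatorname{Var}(Y_j|Y_i)\ge1-Q-\theta^2. \tag{4}$$

For a number $0<r_0\le1/200$, define

$$\Delta=Q-q_1(r_0)-q_2(r_0),\qquad \epsilon_i=H(M_i)+\tfrac12\log q_i(r_0),\qquad \Phi=\max_i\phi_i(\|Y_i\|^2/3).$$

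By (1) and (4), $\Delta\ge0$ under the hypotheses of either lemma below.

**Lemma 3.1.** There are $\theta_0>0$ and $C$, depending only on $r_0$, such that $\theta\le\theta_0$ implies

$$\epsilon_i\ge-C\theta^2\Phi-C\Delta,\qquad \epsilon_1+\epsilon_2\ge\Phi/4-C\Delta .$$

**Proof:** See Appendix A.

**Lemma 3.2.** For each $d_1<d^*$ there are $r_0\in(0,1/200]$ and $s_0$ with the following property. Suppose that $\theta^2<\eta\le1/2$, that $Q\le d_1(1-\eta)$, and that $\|Y_i\|^2(1-\theta^2/\eta)\ge s_0$ for both $i$. Then there are unit-variance Gaussian variables $S_1,S_2$ with $\langle F,S_i\rangle^2=\eta$ and $\langle Y_i,S_i\rangle^2\le b_i^2/\eta$, such that

$$H(M_1|M_2,S_2)+H(M_2|M_1,S_1)\ge\log\frac{2(1-\eta)}Q+r_0\Delta .$$

**Proof:** See Appendix B.

**Proof of Theorem 3.1(a).** We may assume $d_0\ge1/4$. Fix $d_1\in(d_0,d^*)$ and take $r_0$ from Lemma 3.2. Let $d\le d_0$, let $\delta$ be small, and suppose that

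$$H(M_1)+H(M_2)<\log(2/d). \tag{5}$$

We first show that $\theta$ is small. Take $\eta=x+\delta^{1/4}$. Then $\eta-\theta^2\ge\delta^{1/4}/2$, so $\|Y_i\|^2(1-\theta^2/\eta)\ge\delta^{-3/4}/18$. Also $Q/(1-\eta)\le d/(1-\delta^{1/4})\le d_1$. Lemma 3.2 and (5) give $d-x\ge d(1-x-\delta^{1/4})$, whence $x\le\delta^{1/4}$. Thus $\theta\to0$ as $\delta\to0$, uniformly in the code.

Next, $q_1(r_0)+q_2(r_0)\le d$ and (5) imply $\epsilon_1+\epsilon_2<0$. By Lemma 3.1, $\Phi\le C\Delta$.

Apply Lemma 3.2 again, now with the fixed value $\eta=1-d_0/d_1$. Linear estimation of $S_i$ from $F$ gives $I(M;S_i)\ge-\frac12\log(1-\eta)$. By Lemma 2.1(a) and (4),

$$I(M_i;S_i)\le3\theta^2\Phi/\eta\le C\theta^2\Delta .$$

Finally, $H(M_j)\ge H(M_j|M_i)=H(M_j|M_i,S_i)+I(M;S_i)-I(M_i;S_i)$. Adding over $j$,

$$H(M_1)+H(M_2)\ge\log(2/Q)+(r_0-C\theta^2)\Delta\ge\log(2/d).$$

This contradicts (5). Achievability is given by (3). ∎

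**Proof of Theorem 3.1(b).** Take $r_0=1/200$ and $\lambda=\min_i\lambda_i$. Since $\theta^2\le32\delta+2d$, Lemma 3.1 gives, for small $\varepsilon_0$,

$$\lambda_1\epsilon_1+\lambda_2\epsilon_2\ge(\lambda/4-C\theta^2)\Phi-C\Delta\ge-C\Delta .$$

As $q_1(r_0)+q_2(r_0)\le d-\Delta$, the log-sum inequality yields

$$\sum_i\lambda_iH(M_i)\ge\sum_i\frac{\lambda_i}2\log\frac1{\lambda_i(d-\Delta)}-C\Delta\ge\sum_i\frac{\lambda_i}2\log\frac1{\lambda_id}+\Big(\frac1{2d}-C\Big)\Delta .$$

The last term is nonnegative for small $\varepsilon_0$. ∎

### 3.3 Intuition about the Converse

For a good lattice code, $U_i$ is the quantized source and $q_i(r)$ is the quantization noise variance. Identity (1) says that the two noise variances add up for *every* code. The number $\Delta$ measures the departure from lattice behavior.

Side information $S_i$ can make the ideal difference $U_1-U_2$ independent of $U_i$, and Lemma 3.2 solves the problem in that situation. Removing $S_i$ costs the coarse information that $M_i$ carries about the position of $X_i$. Lemma 3.1 shows that a good code carries little of it. Every error term is a multiple of $\Delta$, which is why the conclusion is exact.

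## 4 When is Berger–Tung coding optimal?

### 4.1 The Converse

We prove Theorem 3.2(a). Constants may now depend on $\rho$ and $c$. Put $Y_1=X_1$ and $Y_2=cX_2$. After relabeling if necessary, the hypothesis reads $\|Z\|\ge\|Y_2\|$. Equivalently,

$$s_Z:=\operatorname{Var}(Y_1|Z)\le\operatorname{Var}(Y_1|Y_2). \tag{6}$$

Let $F=\mathbb E[Z|M]$ have small distortion $D$, so that $k_1$ and $-k_2$ are close to $1$. Let $r_*$ be the smaller eigenvalue of $\operatorname{Cov}(Y_1,Y_2)$, and put $\Delta(r)=Q-\sum_ik_i^2q_i(r)$. Let $\bar q_i$ and $\bar\Delta$ be the means over $(0,r_*)$, and put $p=1/\bar q_1+1/\bar q_2$. Both variables $Y_i^{r_*}$ are multiples of one Gaussian variable $S$. We bound the three terms of

$$H(M)=I(M;Z)+I(M;S|Z)+H(M|S,Z).$$

*First term.* It is at least $\frac12\log(\sigma_Z^2/D)$.

*Third term.* Put $h_i=H(M_i|S)$. Given $(S,M)$, the variables $\xi_i$ are independent, with conditional entropy powers $r_*e^{-2h_i}$. The conditional entropy power inequality gives $I(M;Z|S)\le-\frac12\log\frac{e^{-2h_1}+e^{-2h_2}}2$. Since $H(M|S)=h_1+h_2$, Lemma 2.1(c) yields

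$$H(M|S,Z)\ge\tfrac12\log\frac{e^{2h_1}+e^{2h_2}}2\ge\tfrac12\log(1+r_*p/2).$$

*Second term.* Let $O_t=(Z,\sqrt t\,Y_1+N)$, where $N$ is an independent standard Gaussian. Put $T=\mathbb E[Y_1|O_t]$ and $s=\operatorname{Var}(Y_1|O_t)=(1/s_Z+t)^{-1}$. The observation $(Z,S)$ is equivalent to $O_{t_*}$, where $t_*$ is the value at which $s=r_*/2$.

For $0<t\le t_*$, take $r=\kappa t$ with a small constant $\kappa>0$. By (6) and convexity, $(s,r)$ is admissible. Since $\operatorname{Var}(T|Y_1,Y_2)=ts^2$, the determinant of $\operatorname{Cov}(Y_1,Y_2|T)$ is at least a constant times $t$, so $\operatorname{Cov}(Y_1,Y_2|T)\succeq rI$. We may therefore form $U_1,U_2,E$ at $(r,r)$ with $(\xi_1,\xi_2)$ independent of $T$.

Let $U'$ be the test-channel output of encoder 1 formed from $Y_1^s=T$. By Lemma 2.1(b) and (2), $U'-U_1$ is orthogonal to $U_1$, $U_2$ and all Gaussian variables. By (1) at $(s,r)$,

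$$\|U'-U_1\|^2=q_1(s)-q_1(r)\le C\Delta(r).$$

In the best linear estimate of $Y_1$ from $(O_t,U_1,U_2)$, the coefficients of $U_1$ and $U_2$ lie in $[0,1]$. Replace $U_1$ by $U'$ and $U_2$ by $(F-k_1U')/k_2$. The result is a function of $(M,O_t)$, and the change is orthogonal to the old error. Therefore

$$\|Y_1-\mathbb E[Y_1|M,O_t]\|^2\le\Big(\frac1s+\frac1{q_1(r)}+\frac1{q_2(r)}\Big)^{-1}+C\Delta(r)\le\frac1{1/s+p}+C\bar\Delta+C\Delta(r).$$

The last step uses $q_i(r)\le q_i(r_*)\le\bar q_i+\bar\Delta/k_i^2$. By the I-MMSE relation [15],

$$I(M;S|Z)=\frac12\int_0^{t_*}\big(s-\|Y_1-\mathbb E[Y_1|M,O_t]\|^2\big)dt\ge\frac12\log\frac{1+s_Zp}{1+r_*p/2}-C\bar\Delta .$$

*Adding the terms.* Gaussian test channels with noises $\bar q_i$ have some distortion $D'\le D-\bar\Delta$, as the linear estimate with coefficients $k_i$ shows. Their sum rate is

$$\tfrac12\log(\sigma_Z^2/D')+\tfrac12\log(1+s_Zp)\ge R_{\rm BT}(D')\ge R_{\rm BT}(D)+\log(D/D').$$

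Consequently

$$H(M)\ge R_{\rm BT}(D)+\tfrac12\log(D/D')-C\bar\Delta\ge R_{\rm BT}(D)+\Big(\frac1{2D}-C\Big)\bar\Delta ,$$

which is at least $R_{\rm BT}(D)$ for small $D$. ∎

### 4.2 The Coding Scheme

We prove Theorem 3.2(b) with a scheme of Ahlswede–Han type [3]. As in the binary analysis of [10], the first layer merges pairs of distant points, and the gain is decided by comparing exponents.

Variables are scalar in this subsection. Let $U=(U_1,U_2)$ be the outputs of the optimal Gaussian test channels, scaled so that $\mathbb E[Z|U]=U_1-U_2$. Their density $p$ is proportional to $e^{-\Psi/2}$ for a quadratic form $\Psi$. As $D\to0$, their covariance tends to that of $(X_1,cX_2)$. So the hypothesis gives, with a margin that is uniform for small $D$,

$$\Psi(1,1)<\Psi_0:=\min\{\Psi(1,0),\Psi(0,1)\}. \tag{7}$$

For large $t$, fold the interval $[t,t+1]$ onto $\mathcal I=[-t-1,-t]$ by setting

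$$B_i=\mathbf 1\{U_i\in[t,t+1]\},\qquad \tilde U_i=U_i-(2t+1)B_i,\qquad T=B_1-B_2 .$$

The encoders convey $\tilde U$ by a Berger–Tung code. Each then draws $B_i$ letter by letter from its law given $(X_i,\tilde U_i)$, and sends the image of this sequence under a common random matrix over $\mathbb F_3$. At any rate above $H(T|\tilde U)$, the decoder recovers $T$ by joint typicality, as in [2]. It outputs

$$\tilde U_1-\tilde U_2+(2t+1)T=U_1-U_2 .$$

Continuous alphabets are handled by the usual fine quantization (see [8]), and the randomness is fixed at the end. The distortion is $D$, and the sum rate is

$$R=I(\tilde U;X)+2H(T|\tilde U)=R_{\rm BT}(D)-H(B|\tilde U)+H(B|\tilde U,X)+2H(T|\tilde U).$$

Here $H(B|\tilde U)=H(T|\tilde U)+H(B_1|T,\tilde U)$. By the Markov property, $H(B_i|\tilde U_i,X_i)\le H(B_i|\tilde U_i,U_j)\le H(T|\tilde U)$. Hence

$$R\le R_{\rm BT}(D)-H(B_1|T,\tilde U)+3H(T|\tilde U).$$

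The gain satisfies

$$H(B_1|T,\tilde U)\ge\log2\int_{\mathcal I^2}\min\{p(y),\,p(y+(2t+1)(1,1))\}\,dy\ge e^{-\Psi(1,1)t^2/2-O(t)} .$$

To bound the loss, guess $T=0$ unless exactly one $\tilde U_i$ lies in $\mathcal I$. In that case guess $B_i=\mathbf 1\{\tilde U_j>0\}$ and $B_j=0$. An error requires $U_1U_2\le0$ and $\max_i|U_i|\ge t$. The cross coefficient of $\Psi$ is negative, so an error forces $\Psi(U)\ge\Psi_0t^2$. This event has probability $e^{-\Psi_0t^2/2}$, and Fano's inequality gives $H(T|\tilde U)=O(t^2e^{-\Psi_0t^2/2})$.

By (7), one large fixed $t$ gives a uniform positive net gain for all small $D$. ∎

## 5 Comparison of the Rate Regions

Take $c=1$ and $d=D/\sigma_Z^2$.

**Strong correlation.** In the range of Theorem 3.1(a), the one-bit gap of [5] closes to zero for the sum rate. There $R_{\rm BT}(D)$ exceeds the optimum by $\frac12\log\frac{1+\rho-2\rho d}{4(1-\rho)}$, which is unbounded as $\rho\to1$.

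**Arbitrary correlation.** Theorem 3.3 and (3) give, for all $\rho$ and $d<1$,

$$\log\Big(\frac{1+\rho}d-\rho\Big)\le R_{\rm sum}(D)\le\log\frac2d .$$

**Weak and intermediate correlation.** At small distortion, Berger–Tung coding is optimal exactly when $\rho\le1/2$, whereas the lattice scheme overtakes it only when $\rho>3/5$. Consider a Gaussian Berger–Tung layer of distortion $D_1\le\sigma_Z^2$, followed by the lattice scheme with side information [1, Section 4.1]. For $\rho\le3/5$, this hybrid costs at least

$$R_{\rm BT}(D_1)+\log\frac{2D_1}D\ge\frac12\log\frac{16(1-\rho)^2}{D^2}>R_{\rm BT}(D).$$

Time sharing does not help, since $R_{\rm BT}$ agrees with its convex envelope near $D=0$. So for $1/2<\rho\le3/5$ and small $D$, the scheme of Section 4.2 lies strictly outside the convex hull of the two regions of [1] and these hybrids. In particular, that hull is not the rate-distortion region in general.

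## 6 Conclusion

The lattice sum rate of [1] is exactly optimal when the function is weakly correlated with both sources, up to a distortion threshold that tends to the best possible value. At small distortion, we have identified the sources for which Berger–Tung coding can be improved. We have not determined the sum rate at intermediate correlations. For $D\ge d^*\sigma_Z^2$, we have determined it only in the limit $\delta\to0$.

## Appendix A: Proof of Lemma 3.1

Constants depend only on $r_0$. By (4), $(2r_0,2r_0)$ is admissible. By (1) and the mean value theorem, some $r\in[r_0,2r_0]$ has $q_1'(r)+q_2'(r)\le\Delta/r_0$. We work at $(r,r)$.

Here $\|E\|^2\le\Delta$, $w_i\ge r_0$, and $\nu:=\|U_1-U_2\|^2=1-\|E\|^2\ge0.62$. Also $\nu-w_i-2w_j=1-Q-q_j(r)-3r\ge0.2$, so

$$w_i+2w_j\le0.8\,\nu . \tag{8}$$

Monotonicity of $q_i$ gives

$$2H(M_i|Y_i^r)\ge\log\frac{r_0+q_i(r_0)}{q_i(r_0)}+\log\frac{w_i}{r_0+q_i(r)}\ge\log\frac{w_i}{q_i(r_0)}-\frac\Delta{r_0}.$$

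Hence $\tilde\epsilon_i:=I(M_i;Y_i^r)-\frac12\log(\nu/w_i)\le\epsilon_i+C\Delta$. It suffices to prove the lemma with $\tilde\epsilon_i$ in place of $\epsilon_i$.

### A.1 A Gaussian substitute for the quantization noise

**Lemma A.1.** Let $V$ have the law of $Y_i^r$ and be jointly Gaussian with $\mathcal O$, where $s=\operatorname{Var}(V|\mathcal O)\ge w:=w_i$. Draw $K$ from $a(\cdot|V)$, where $a=a_{i,r}$, and put $N=w\nabla\log a(K|V)$. From $(K,V,\mathcal O)$ and independent randomness one can construct $V^*,P^*$ such that:

- $(K,V^*,\mathcal O)$ has the law of $(K,V,\mathcal O)$, and $P^*$ is standard Gaussian and independent of $(K,V^*,\mathcal O)$;
- $G=\frac ws(V^*-\mathbb E[V|\mathcal O])+\sqrt{w-w^2/s}\,P^*$ satisfies $\|G-N\|^2\le C\Delta$.

In particular, $G$ is Gaussian with variance $w$ and independent of $\mathcal O$, and $\langle G,V^*\rangle=w$. It need not be jointly Gaussian with $V$.

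**Proof:** Given $(K,\mathcal O)$, the variable $y=V-\mathbb E[V|\mathcal O]$ has density proportional to $e^{-|y|^2/2s}a(K|y+\mathbb E[V|\mathcal O])$. Take an independent standard Gaussian momentum $p$, and run the Hamiltonian flow

$$\dot y=p,\qquad \dot p=-y/s+N(y)/w .$$

The potential is smooth and at least $|y|^2/2s$, so the flow exists for all time. By Liouville's theorem it preserves the conditional law of $(y,p)$. Hence $\dot N=-p+\varrho$, where $\varrho=(I+w\nabla u)p$ satisfies $\|\varrho\|^2=q_i'(r)$ at all times.

Put $\omega^2=1/s+1/w$ and

$$c_1(t)=\frac{1-\cos\omega t}{s\omega^2},\qquad c_2(t)=\frac{\sin\omega t}\omega,\qquad c_3(t)=1-\frac{1-\cos\omega t}{w\omega^2}.$$

Then $\frac d{dt}(c_1y+c_2p+c_3N)=c_3\varrho$. Stop at the first time when $\cos\omega t=-w/s$, which is at most $\pi\sqrt w$. The coefficients have moved from $(0,0,1)$ to $(w/s,\sqrt{w-w^2/s},0)$, and $0\le c_3\le1$ throughout. Let $V^*-\mathbb E[V|\mathcal O]$ and $P^*$ be the final position and momentum. Then $\|G-N\|^2\le\pi^2w\,q_i'(r)$. ∎

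### A.2 Chains of encoders

Let $k\in\{1,2\}$. Terminals $0,\dots,k$ are copies of encoders $i,j,i$, in that order. Write $w^{(t)}$ and $\tilde\epsilon^{(t)}$ for the quantities of terminal $t$, and put $\mathsf W=\operatorname{diag}(w^{(t)})$. Let $(\mathsf U_0,\dots,\mathsf U_k,O)$ be jointly Gaussian and satisfy:

- **(H1)** Each consecutive pair has the covariance of the corresponding pair $(U_i,U_j)$ or $(U_j,U_i)$. The increments $A_t=\mathsf U_t-\mathsf U_{t-1}$ are independent.
- **(H2)** $\mathsf W\preceq0.9\operatorname{Cov}(\mathsf U|O)$ and $\operatorname{Var}(\mathsf U_0|O,A)\ge10$.

By (H2), we can write $\mathsf U$ as a Gaussian vector $V$ plus a noise of covariance $\mathsf W$ that is independent of $(V,O)$. Consecutive entries of $V$ have the law of $(Y_1^r,Y_2^r)$, in some order. Pass the $V_t$ independently through the channels $a_{\cdot,r}$ to obtain messages $K_t$. Define

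$$\mathcal D_k(O)=\sum_{t=0}^kH(K_t)-H(K_0,\dots,K_k|O),\qquad \mathcal V(O)=\|\mathbb E[\mathsf U_0|O]\|^2 .$$

**Lemma A.2.** Suppose that $\mathcal V^*=\mathcal V(O)+10(\mathcal V(O,A)-\mathcal V(O))<\|Y_i\|^2$. Then

$$\mathcal D_k(O)\le I(A;O)+\sum_{t\ge1}\tilde\epsilon^{(t)}+\phi_i(\mathcal V^*)+C\Delta . \tag{9}$$

If $O$ is a single variable with $\operatorname{Var}(O|A)\ge\frac12\|O\|^2$, then

$$\mathcal D_k(O)\ge I(A;O)-C\Delta . \tag{10}$$

**Proof:** Put $N_t=w^{(t)}\nabla\log a(K_t|V_t)$. It is centered given $V$, $O$ and the other messages. Apply $\pm F$ to consecutive pairs of messages and add. By Lemma 2.2, this gives functions of $K=(K_0,\dots,K_k)$ of the form

$$F_t=V_t+N_t-V_0-N_0+E_t,\qquad \|E_t\|^2\le4\Delta\qquad(t\ge1),$$

where $E_t$ is orthogonal to $V$, $O$ and every $N_{t'}$. So $(F_t)$ has the same inner products with $(V,O)$ as $(\mathsf U_t-\mathsf U_0)$, and the same Gram matrix up to $C\Delta$. Since $\mathcal D_k(O)\ge I(K;O)$, linear estimation of $O$ from $(F_t)$ proves (10).

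For (9), apply Lemma A.1 at terminal $0$ with $\mathcal O=(O,(V_t-V_0)_t)$. By (H2), $s\ge1$. Put $\Theta_t=V_t-V_0-G$. Then $(\Theta,O)$ has the same Gaussian law as $((V_t-\mathsf U_0)_t,O)$. Moreover,

$$\langle F_t,G\rangle=-w_i+\tfrac12\|G-N_0\|^2+\langle E_t,G-N_0\rangle$$

is within $C\Delta$ of $-w_i$. So the products $\langle F_t,\Theta_{t'}\rangle$ are also within $C\Delta$ of their Gaussian values.

Let $\Sigma=\operatorname{Cov}(\Theta|O)$ and $\mathsf W'=\operatorname{diag}(w^{(t)})_{t\ge1}$. Estimate $\Theta$ from $((F_t),O)$ with the coefficients of the Gaussian model. The coefficient matrix of $(F_t)$ is $\mathsf B=\Sigma(\Sigma+\mathsf W')^{-1}$. The error matrix is

$$\Sigma_0-\mathcal E_1\mathsf B^{\mathsf T}-\mathsf B\mathcal E_1^{\mathsf T}+\mathsf B\mathcal E_2\mathsf B^{\mathsf T},\qquad \Sigma_0=(\Sigma^{-1}+\mathsf W'^{-1})^{-1},$$

where $\mathcal E_1,\mathcal E_2$ have entries of size at most $C\Delta$. Both $\mathsf B$ and $\Sigma_0^{-1}\mathsf B=\mathsf W'^{-1}$ are bounded. The Gaussian maximum entropy bound and concavity of $\log\det$ therefore give

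$$I(K;\Theta|O)\ge\frac12\log\frac{\det\Sigma}{\det\Sigma_0}-C\Delta=\sum_{t\ge1}\frac12\log\frac\nu{w^{(t)}}-I(A;O)-C\Delta .$$

Since $H(K_1,\dots,K_k|K_0,O,\Theta)\ge\sum_{t\ge1}H(K_t|V_t)$, we also have

$$\mathcal D_k(O)\le I(K_0;O,\Theta)+\sum_{t\ge1}I(K_t;V_t)-I(K;\Theta|O).$$

It remains to bound the first term. The pair $(O,\Theta)$ is a Gaussian observation of $V^*$, and is independent of $K_0$ given $V^*$. Its covariances with $V^*$ equal those of $(O,(\mathsf U_t-\mathsf U_0)_t)$ with $\mathsf U_0$. By (H2), $\Sigma\succeq0.1\operatorname{Cov}((\mathsf U_t-\mathsf U_0)_t|O)$. Hence $\|\mathbb E[V^*|O,\Theta]\|^2\le\mathcal V^*$, and $I(K_0;O,\Theta)\le\phi_i(\mathcal V^*)$. ∎

### A.3 Two couplings

Put $\beta=\langle U_j-U_i,U_i\rangle$. Then $|\beta|\le b_i$ and $|\beta+\nu|\le b_i$. Condition (H1) says that $A_1,A_2$ are independent with variance $\nu$, and that

$$\|\mathsf U_0\|^2=\|U_i\|^2,\qquad \langle\mathsf U_0,A_1\rangle=\beta,\qquad \langle\mathsf U_0,A_2\rangle=-\beta-\nu .$$

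Adjoin a variable $S$ with $\|S\|^2=\langle S,\mathsf U_0\rangle=\ell:=10^4b_i^2$, in one of two ways:

$$(\langle S,A_1\rangle,\langle S,A_2\rangle)=(-\nu,0)\quad\text{or}\quad(\beta,-\beta-\nu).$$

Both couplings give the same law to $(\mathsf U_0,\mathsf U_2,S)$, and hence to $(K_0,K_2,S)$.

For small $\theta$, all correlation coefficients among $\mathsf U_0,A_1,A_2,S$ are at most $0.013$ in modulus. Their correlation matrix is thus at least $0.96I$. So both couplings exist, and $\mathcal V(S,A)\le2\ell$. In the coordinates $(\mathsf U_0,A_1,A_2)$, (8) bounds the noise covariance by $\operatorname{diag}(17,0.85\nu,0.85\nu)$. This verifies (H2) in every use below.

Taking $k=1$ and $O$ empty in (9), and using $\mathcal D_1\ge0$, we get

$$\tilde\epsilon_j\ge-\phi_i(20\ell)-C\Delta . \tag{11}$$

In the first coupling, $A_2$ is independent of $(A_1,S)$. By (9) and (10),

$$I(K_2;K_0,S)\le I(K_2;K_0,K_1,S)=\mathcal D_2(S)-\mathcal D_1(S)\le\tilde\epsilon_1+\tilde\epsilon_2+\phi_i(20\ell)+C\Delta .$$

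In the second coupling, $\mathsf U_0-S$ is independent of $(S,A)$. Split it into two independent Gaussian halves, and call one of them $S'$. For $O=(S,S')$ we have $\mathcal V^*=\mathcal V(O)$ and $I(A;O)=I(A;S)$. By (9) and (10),

$$I(K_2;S'|K_0,S)\le\mathcal D_2(O)-\mathcal D_2(S)-\phi_i(\mathcal V(O))+\phi_i(\ell)\le\tilde\epsilon_1+\tilde\epsilon_2+\phi_i(\ell)+C\Delta .$$

Now $\mathbb E[V_2|S']=S'$ and $\|S'\|^2\ge\|Y_i\|^2/3$. Adding the last two displays gives

$$\phi_i(\|Y_i\|^2/3)\le I(K_2;S')\le2(\tilde\epsilon_1+\tilde\epsilon_2)+2\phi_i(20\ell)+C\Delta . \tag{12}$$

By Lemma 2.1(a) and (4), $\phi_i(20\ell)\le C\theta^2\Phi$. For small $\theta$, (11) and (12) prove Lemma 3.1. ∎

## Appendix B: Proof of Lemma 3.2

Put $q=Q/2$. Define the unit-variance variable $S_i$ by

$$\langle S_i,Y_j-Y_i\rangle=\sqrt\eta,\qquad \langle S_i,Y_i\rangle=(\langle Y_j-Y_i,Y_i\rangle-q)/\sqrt\eta .$$

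Now divide $F,Y_1,Y_2$ by $\sqrt{1-\eta}$, and rescale $q,r_0,\Delta$ accordingly, keeping the names. Each grows by a factor between $1$ and $2$. Then

$$\operatorname{Cov}(Y_i,\,Y_j-Y_i\mid S_i)=\begin{pmatrix}s_i&q\\ q&1-2q\end{pmatrix},\qquad s_i\ge s_0,\qquad q\le d_1/2<z_0:=d^*/2 .$$

This matrix is positive definite for large $s_0$, so $S_i$ exists. By (4), the pair $(\frac12-q,\frac12-q)$ is admissible. So the numbers $q_i^*=q_i(\frac12-q)$ satisfy $q_1^*+q_2^*\le2q$. Put

$$\tilde J_i(r)=J_i(r)-\frac1{r+q}\ \ge\ \frac{q-q_i(r)}{(r+q)^2}. \tag{13}$$

We bound $H(M_1|M_2,S)$, writing $S=S_2$ and $s=s_2$.

### B.1 Interpolation between the sources

Join $\mathbb E[Y_1|Y_2,S]$ to $Y_1$ by a Brownian motion $B_z$, $q+q^2/s\le z\le1-q$, whose increments are independent of $(Y_2,S)$. Thus $B_z$ is a version of $Y_1^{1-q-z}$. We use only $z\in[z_0,\frac12]$, and primes denote derivatives in $z$.

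Put $\hat F=F-\mathbb E[Y_1-Y_2|S]$, so that $\|\hat F\|=1$. Let $p_z$ be the density of $B_z$ given $(M_2,S)$. Define

$$v=-\nabla\log p_z(B_z),\qquad \zeta=\mathbb E[\hat F\mid B_z,M_2,S],\qquad h=\zeta-zv,$$

$$\chi=\|\zeta\|^2,\qquad \Gamma=\|h\|^2,\qquad g=\chi-z-\Gamma/2 .$$

The variable $v$ is the conditional mean of the Brownian increment up to $z$, divided by its variance. Hence $\langle\zeta,v\rangle=1$. Itô's formula gives $\chi'=\|\nabla\zeta\|^2$, and the calculation of Lemma 2.1(a) gives $(\|v\|^2)'=-\|\nabla v\|^2$.

The score $u_1$ at $B_z$ satisfies $\langle\hat F-\zeta,u_1\rangle=1$. By the Cauchy–Schwarz inequality and convexity,

$$J_1(1-q-z)\ge\frac1{1-\chi},\qquad \tilde J_1(1-q-z)\ge\frac{g+\Gamma/2}{(1-z)^2}. \tag{14}$$

A Gaussian calculation shows that $r(z)=\operatorname{Var}(Y_2|B_z,S)$ satisfies

$$\frac1{r(z)+q}=\frac1z+\frac1{s+q}. \tag{15}$$

The differential entropy of $B_z$ given $(M_2,S)$ equals that given $S$, minus $H(M_2|S)$, plus $H(M_2|Y_2^{r(z)})$. Differentiating with de Bruijn's identity gives $\|v\|^2=(z+s+q)^{-1}+J_2(r)r'$. By (15), this becomes

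$$\tilde J_2(r(z))\,r'(z)=\|v\|^2-\frac1z=\frac{\Gamma/2-g}{z^2}. \tag{16}$$

In particular, $2g=(\chi-z)-(r+q)^2\tilde J_2(r)$. At $z=\frac12$, (14) gives $\chi-z\le q-q_1^*$. Also $r(\frac12)\le\frac12-q$, so (13) yields

$$g(\tfrac12)\le(q_2^*-q_1^*)/2 . \tag{17}$$

### B.2 Entropy dissipation

Put $L=-\log(1-z)$ and $\Lambda=L/z\in[1,2]$. We claim that $I_z=I(M_1;B_z|M_2,S)$ satisfies

$$2I_z\ge L+\frac g{1-z}-Lg'-\frac34\Gamma . \tag{18}$$

Given $(M_2,S)$, let $\mathcal L=\nabla^2-v\cdot\nabla$ be the self-adjoint generator of the Dirichlet form $\int|\nabla f|^2p_z$. Let it act coordinatewise on vectors. Put

$$f_{\tau,m}=e^{\tau\mathcal L}a_{1,1-q-z}(m|\cdot),\qquad \zeta_\tau=e^{\tau\mathcal L}\zeta=\sum_mf_{\tau,m}\hat F_m,$$

where $\hat F_m$ is the value of $\hat F$ when $M_1=m$. The entropy of $f_{\tau,m}$ under $p_z$ is nonnegative, and decreases at rate $\int p_z|\nabla f_{\tau,m}|^2/f_{\tau,m}$ [16, Chapter 5]. Therefore

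$$I_z\ge\int_0^\infty\frac1n\mathbb E\sum_m\frac{|\nabla f_{\tau,m}|^2}{f_{\tau,m}}\,d\tau .$$

We have $\operatorname{div}\zeta_\tau=\sum_m(\hat F_m-\zeta_\tau)\cdot\nabla f_{\tau,m}$ and $\frac1n\mathbb E\operatorname{div}\zeta_\tau=\langle\zeta_\tau,v\rangle$. Completing a square shows that, for every real $\kappa$, the integrand is at least

$$2\kappa\langle\zeta_\tau,v\rangle-\kappa^2(1-\|\zeta_\tau\|^2).$$

Choose $\kappa=y/(1-zy^2)$ with $y=e^{-\tau/z}$, expand in powers of $z$, and integrate. In terms of the operator $\mu=-z\mathcal L-1\ge-1$, the result is

$$2I_z\ge\sum_{k\ge1}z^k\Big[\Big\langle\zeta,\frac4{2k+\mu}v\Big\rangle+\Big\langle\zeta,\frac k{k+1+\mu}\zeta\Big\rangle-1\Big].$$

Both $\zeta$ and $v$ lie in the form domain. By the spectral theorem, we may treat $\mu$ as a real variable. Substitute $zv=\zeta-h$ and

$$\frac k{k+1+\mu}\ge\frac k{k+1}-\frac{k\mu}{(k+1)^2},\qquad \frac2k-\frac4{2k+\mu}=\frac{2\mu}{k(2k+\mu)}=\frac\mu{k^2}-\frac{\mu^2}{k^2(2k+\mu)} .$$

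Using $\langle\zeta,v\rangle=1$ and $\langle\zeta,\mu\zeta\rangle=z\chi'-\chi$, we obtain

$$2I_z\ge L+\frac{\chi-z}{1-z}-L(\chi'-1)+\langle\zeta,\mu^2\mathsf a\,\zeta\rangle+\langle\zeta,\mu\mathsf b\,h\rangle, \tag{19}$$

where

$$\mathsf a=\sum_{k\ge1}\frac{z^{k-1}}{k^2(2k+\mu)},\qquad \mathsf b=\sum_{k\ge1}\frac{2z^{k-1}}{k(2k+\mu)} .$$

Differentiating $\Gamma=\chi-2z+z^2\|v\|^2$ gives $z\Gamma'=2\langle\zeta,\mu h\rangle+\langle h,(1-\mu)h\rangle$. So the last two terms of (19), minus $L\Gamma'/2$, are the spectral integral of

$$\mu^2\mathsf a\,\zeta^2-\mu(\Lambda-\mathsf b)\zeta h-\tfrac\Lambda2(1-\mu)h^2 .$$

Put $m=2+\mu\ge1$. Separating the terms $k=1$ shows that $\mathsf a\ge1/m$, and that $\Lambda-\mathsf b=\beta-2/m$ for some $\beta\in[1,\Lambda]$. Minimizing over $\mu\zeta$, the expression is at least

$$-\Big[\frac{\beta^2m}4-\beta+\frac1m+\frac\Lambda2(3-m)\Big]h^2 .$$

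For fixed $\beta$ the bracket decreases in $m$, because $\beta^2\le2\Lambda$. It is therefore at most $(1-\beta/2)^2+\Lambda\le\frac14+\Lambda$. Finally, $\Lambda\le\frac12+\frac1{2(1-z)}$, and (19) becomes (18).

### B.3 Averaging over $z$

Put

$$\psi(z)=z/z_0-1-\log(z/z_0),\qquad \Omega=\psi/L,\qquad \omega=\Omega' .$$

Then $\Omega(z_0)=\omega(z_0)=0$, and the equation defining $d^*$ says exactly that $\Omega(\frac12)=1$. Differentiating $\Omega L=\psi$ twice gives

$$(\omega L)'=\frac1{z^2}-\frac\Omega{(1-z)^2}-\frac\omega{1-z}.$$

In Section B.4 we check that, on $[z_0,\frac12]$,

$$0\le\tfrac32\,\omega\le\frac1{z^2}+\frac\Omega{(1-z)^2}. \tag{20}$$

For each $z$, $H(M_1|M_2,S)=H(M_1|B_z)+I_z$. By Lemma 2.1(a) and (18),

$$2H(M_1|M_2,S)\ge\log\frac1q+\int_0^{1-q-z}\tilde J_1+\frac g{1-z}-Lg'-\frac34\Gamma .$$

Average against the probability density $\omega$, integrate the $g'$ term by parts, and apply (14). With $\kappa_0=\omega(\frac12)\log2\ge0$, this gives

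$$2H(M_1|M_2,S)\ge\log\frac1q+\int_0^{1/2-q}\tilde J_1-\kappa_0g(\tfrac12)+\int_{z_0}^{1/2}\Big[\frac g{z^2}+\frac\Gamma2\Big(\frac\Omega{(1-z)^2}-\frac32\omega\Big)\Big]dz .$$

By (20) and (16), the last integral is at least $-\int_{\mathcal I_2}\tilde J_2$, where $\mathcal I_2=[r(z_0),r(\frac12)]$.

Add the same inequality with the encoders exchanged. The two bounds (17) on the boundary terms cancel. With $\mathcal A_i=[0,\frac12-q]\setminus\mathcal I_i$, (13) yields

$$2H(M_1|M_2,S_2)+2H(M_2|M_1,S_1)\ge2\log\frac1q+\sum_i\int_{\mathcal A_i}\frac{q-q_i(r)}{(r+q)^2}\,dr .$$

By (15), both sets $\mathcal A_i$ have the same mass $1/q-1/z_0$ under $dr/(r+q)^2$. Both contain $(0,r_0)$, provided that $r_0\le(d^*-d_1)/8$ before rescaling and that $s_0$ is large. Write $q-q_i(r)=(q-q_i^*)+(q_i^*-q_i(r))$. The first terms have a nonnegative sum over $i$, and the second terms are nonnegative. So the last sum is at least

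$$\big(2q-q_1(r_0)-q_2(r_0)\big)\int_0^{r_0}\frac{dr}{(r+q)^2}\ge4r_0\Delta .$$

Undoing the rescaling proves Lemma 3.2, subject to (20).

### B.4 Verification of (20)

Recall that $0.186<z_0<0.187$, and note that $L^2\omega=\psi'L-\psi/(1-z)$.

By convexity, $\psi\le(z-z_0)\psi'$. The increasing function $z-(1-z)L$ is at most $\frac12(1-\log2)<z_0$. Together these give $\omega\ge0$.

Since $L\le z/(1-z)$ and $\Lambda\ge1+z/2$,

$$z^2\omega\le\frac{z\psi'-\psi}\Lambda\le\frac{\log(z/z_0)}{1+z/2},\qquad \frac{z^2\Omega}{(1-z)^2}\ge\frac{z\psi}{1-z}.$$

For $z\le0.4$, the increasing function $\frac32\log(z/z_0)-z/2$ is below $0.95$, so $\frac32z^2\omega\le1$. For $z\ge0.4$, we have $\log(z/z_0)<1$, so $\frac32z^2\omega\le\frac54$, while $z\psi/(1-z)\ge\frac23\psi(0.4)>\frac14$. In both cases (20) holds. ∎
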